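# Binary arrays of every shape with merit factor at least exp(c (log V)^{1/6})

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schmidt exhibited two-dimensional binary arrays with asymptotic merit factor 36/13. OpenAI recently showed that the merit factor of binary sequences is unbounded, without giving a rate. We prove that in each fixed dimension, every box with $V\ge2$ cells carries a binary array with merit factor at least $\exp(c(\log V)^{1/6})$. This bound grows faster than every power of $\log V$, and it is new already for sequences.

## 1. Introduction

Write $[n]=\{0,\dots,n-1\}$, $e(x)=e^{2\pi ix}$ and $\mathbb T=\mathbb R/\mathbb Z$. A *binary array* of size $n_1\times\dots\times n_d$ is a function $A:[n_1]\times\dots\times[n_d]\to\{\pm1\}$, extended by zero to $\mathbb Z^d$. Put
$$V=n_1\cdots n_d,\qquad C_A(u)=\sum_kA(k)A(k+u),\qquad \hat A(\xi)=\sum_kA(k)e(-k\cdot\xi).$$
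For $V\ge2$, the *merit factor* is $F(A)=V^2/\sum_{u\ne0}C_A(u)^2$. By Parseval's identity,
$$1+1/F(A)=\|\hat A\|_4^4/V^2.\tag{1}$$
In particular $1+1/F$ is multiplicative under products of arrays.

### Previous results

- Schmidt [S] obtained asymptotic merit factor $36/13$ for two families of two-dimensional arrays derived from the quadratic character.
- Jedwab, Katz and Schmidt [JKS] obtained $6.342\ldots$ for sequences. Products of these give about $2.94$ in two dimensions.
- Katz [Kat] improved on that product construction in every dimension $d\ge2$. His limits are also finite.
- In a 2026 preprint, OpenAI [O1] proved that there are binary sequences of every length $N$ with $\|\hat A\|_\infty=(1+o(1))\sqrt N$. A matching lower bound on $|\hat A|$ is added in [O2]. Hence the largest merit factor of sequences tends to infinity. By (1), the same holds for arrays all of whose sides tend to infinity.

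The last result is the best I know of. It is qualitative: [O1] states that "no useful convergence rate" is asserted.

### New results

**Theorem 1.** *For every $d\ge1$ there is $c_d>0$ such that every size $n_1\times\dots\times n_d$ with $V\ge2$ admits a binary array $A$ with*
$$F(A)\ge\exp\big(c_d(\log V)^{1/6}\big).$$

We deduce this from a bound for every finite norm.

**Theorem 2.** *Fix $d\ge1$ and an even integer $p\ge4$. There is $c>0$ such that every size $n_1\times\dots\times n_d$ with $V$ sufficiently large admits a binary array $A$ with*
$$\|\hat A\|_p\le\Big(1+\exp\big(-c(\log V)^{1/6}\big)\Big)\sqrt V.$$

The main novelty is the rate. The theorems also need no condition on the shape. For example, they cover size $2\times n$, where product arrays have merit factor at most $2$. We do not obtain a power of $V$, or a rate for $p=\infty$.

### Method and credit

We construct functions $S(k,g)$, close to $\pm1$ in mean square, of a position $k\in[n]^2$ and a label $g\in\mathbb Z_Q^2$. Each Fourier coefficient of $S$ in $g$ is a function of $k$ whose spectrum essentially lies in one square of side $1/Q$. We then form the cyclic product $\prod_iS(k_i,k_{i+1}\bmod Q)$. Its normalised transform is bounded by the number of fixed points of a composition of independent random maps, and these maps coalesce quickly. This replaces the hypergraph packing in [O1].

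No result of [O1] or [O2] is used, but two ideas come from [O1]. One is to add oscillations in proportion to the remaining distance from $\pm1$. The other is to equalise Fourier coefficients by spreading them in auxiliary variables.

Relaxing the coefficients and then rounding goes back to Körner [Kö] and Kahane [Kah]. Lemma 3 is a form of a standard estimate used in [BB] and [O1]. Lemma 4 uses $m$-sequences and vectorial bent functions [N]. Section 5 is in the spirit of Dillon's partial spreads [D], and coalescence of random maps is familiar from [PW].

## 2. Conventions and two tools

Let $L$ be a large integer, and put
$$\epsilon=2^{-L},\qquad r=600L.$$
We write $\tilde O(\epsilon)$ for $O(L^C\epsilon)$ with some constant $C$. A quantity is *moderate* if it is at most $\exp(L^C)$ for some constant $C$. It is *negligible*, written "negl", if it is $O(\exp(-L^C))$ for every $C$, uniformly in all variables. A moderate multiple of a negligible quantity is negligible. Constants are absolute until Section 6, where they may begin to depend on $p$.

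Fourier coefficients on finite abelian groups are normalised as averages. We identify products of cyclic groups with their duals in the standard way.

Put $u=2/\epsilon+2$. Let $W$ be the convolution of $1_{[2\epsilon,1-2\epsilon]}$ with $u$ copies of the uniform probability density on $[-\epsilon/u,\epsilon/u]$. Then $0\le W\le1$, the support of $W$ lies in $[\epsilon,1-\epsilon]$, and $W=1$ on $[3\epsilon,1-3\epsilon]$. Also $|W'|\le2\epsilon^{-2}$ and $|\hat W(\omega)|\le\min(1,|\epsilon^2\omega|^{-u})$. Hence
$$\int\omega^{2i}|\hat W(\omega)|\,d\omega\le4\epsilon^{-4i-2}\qquad(0\le i\le1/\epsilon).\tag{2}$$

**Lemma 3.** *Let $\lambda\ge\epsilon^{-8}$ be moderate, and put $I_\lambda(y)=\int W(x)e(\lambda x^2/2-yx)\,dx$.*

*(a) For all real $y$, $|I_\lambda(y)|\le(1+\epsilon)\lambda^{-1/2}$.*

*(b) Let $y$ run over an arithmetic progression whose difference has moderate reciprocal. The sum of $|I_\lambda(y)|$ over those $y$ with $y/\lambda\notin[\epsilon,1-\epsilon]$ is negligible.*

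*Proof.* Fourier inversion and the Fresnel integral give
$$|I_\lambda(y)|=\lambda^{-1/2}\Big|\int\hat W(\omega)\,e(\omega y/\lambda)\,e(-\omega^2/2\lambda)\,d\omega\Big|.$$
Replacing the last factor by $1$ turns the integral into $W(y/\lambda)$. By (2), the error is at most $4\pi\epsilon^{-6}/\lambda\le\epsilon$. This proves (a).

For (b), replace that factor by the first $1/\epsilon$ terms of its exponential series. They contribute multiples of derivatives of $W$ at $y/\lambda$, and these vanish. By (2), the remainder contributes at most $4\epsilon^{-2}(\pi\epsilon^4)^{1/\epsilon}$, which is negligible.

Two integrations by parts show that $(1+|y|)^2|I_\lambda(y)|$ is moderate. A weighted geometric mean of the two bounds shows that $(1+|y|)^{3/2}|I_\lambda(y)|$ is negligible for the $y$ in question. Now sum over $y$. ∎

**Lemma 4.** *Let $s\ge r$, and let $G$ be $\mathbb F_2^{2s}$ or $\mathbb Z_{2^s-1}$. There are functions $\phi_a^G:G\to\{\pm1\}$, for $a\in\mathbb F_2^r$, with $\phi^G_{a+a'}=\phi^G_a\phi^G_{a'}$ and with the following property. For $a\ne0$, every Fourier coefficient of $\phi_a^G$ has modulus at most $(1+\epsilon)|G|^{-1/2}$.*

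*Proof.* Embed $\mathbb F_2^r$ linearly in $\mathbb F_{2^s}$. On $\mathbb F_{2^s}^2$ take $(-1)^{\operatorname{Tr}(axy)}$. Its coefficients have modulus $2^{-s}$. On the cyclic group $\mathbb F_{2^s}^*$ take $(-1)^{\operatorname{Tr}(ax)}$. Its coefficients are Gauss sums divided by $2^s-1$, and these sums have modulus at most $2^{s/2}$ [LN, Ch. 5]. ∎

## 3. An almost binary function on the square

### Scales

Put $s_0=0$. For $1\le j\le r$, let $s_j$ be the least prime that is at least $s_{j-1}+2r$. Every prime below $s_r$ lies in one of $r$ intervals of length $2r$. Each such interval contains $O(r/\log r)$ primes, by the Brun–Titchmarsh inequality. Chebyshev's bound $\pi(x)\gg x/\log x$ then gives $s_r=O(L^2)$. (See [MV] for both estimates.)

Put $T_j=2^{s_j}$, and for $j\ge1$ define
$$P_j=T_j-1,\qquad\Lambda_j=\frac{P_j}\epsilon,\qquad\ell_j=\frac{\epsilon^{-9}}{2T_j},\qquad\tau_j=\frac{2\epsilon}{T_j}.$$
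Then $T_j/T_{j-1}\ge\epsilon^{-1200}$. The $P_j$ are pairwise coprime, and their product $P$ satisfies
$$\epsilon^{-100}T_r\le P\le\exp(O(L^3)).$$
Let
$$\mathcal N_j=\{\nu\in\mathbb Z:\Lambda_j-P_j/2<|\nu|<\Lambda_j\}.$$
Since $P_j\mid\Lambda_j$, the elements of $\mathcal N_j$ are distinct modulo $P_j$. They also satisfy
$$1-\epsilon\le|\nu|\tau_j/2\le1.\tag{3}$$

### A forest of rectangles

On $[0,1)^2$ put $f_0(\theta,t)=W(t)\cos2\pi\theta$. All rectangles below are half-open, and their side lengths are powers of $2$.

Given a rectangle and a function $x$ on it with $|x|\le1$, *splitting at depth $j$* means the following.

1. Partition the rectangle into cells of size $\epsilon^{-2}\ell_j\times\tau_j$. For each cell put $\delta=1-\sup|x|$, with the supremum taken over that cell.
2. Discard the cell if $\delta<\epsilon$.
3. Otherwise let $w\in[\epsilon,1]$ be the power of $2$ with $\delta/2<w\le\delta$, and cut the cell into rectangles of size $w^{-2}\ell_j\times\tau_j$.

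Each resulting rectangle $I_v\times B_v$ defines a *node* $v$ of depth $j$. We put $w_v=w$ and let $x_v$ be the restriction of $x$. If $(\theta_v,t_v)$ is the lower left corner, define
$$g_v(\theta)=W\Big(\frac{\theta-\theta_v}{|I_v|}\Big)\cos2\pi\Big(\big(\Lambda_j-\tfrac12P_j\big)\theta+\frac{P_j(\theta-\theta_v)^2}{4|I_v|}\Big),$$
$$f_v(\theta,t)=w_v\,g_v(\theta)\,W\Big(\frac{t-t_v}{\tau_j}\Big).$$
Extend both with period $1$ in $\theta$. Note that $|x_v\pm f_v|\le1$.

The nodes of depth $1$ come from splitting $[0,1)^2$ with $x=f_0$. Let $v$ have depth $j<r$ and let $\sigma=\pm1$. The *children of $v$ of sign $\sigma$* come from splitting $I_v\times B_v$ at depth $j+1$ with $x=x_v+\sigma f_v$. Let $\mathcal V_j$ be the set of nodes of depth $j$.

For $v\in\mathcal V_j$, let $v_1,\dots,v_j=v$ be its line of ancestors, and let $\sigma_i(v)$ be the sign of $v_{i+1}$ as a child of $v_i$. Given a sign $\eta_v$ for every node, put
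$$h(\theta,t;\eta)=f_0+\sum_{j=1}^r\sum_{v\in\mathcal V_j}f_v\,\eta_v\prod_{i<j}\frac{1+\sigma_i(v)\eta_{v_i}}2.\tag{4}$$

This is the final value of the following walk. Start with the value $f_0(\theta,t)$ at the depth-one node containing $(\theta,t)$. At a node $v$, add $\eta_vf_v(\theta,t)$ and move to the child of sign $\eta_v$ containing $(\theta,t)$. Stop when the required node does not exist. It follows that $|h|\le1$.

Expanding (4) gives distinct monomials in $\eta$. So for independent uniform signs,
$$\Sigma(\theta,t):=\mathbb E_\eta h^2=f_0^2+\sum_j2^{1-j}\sum_{v\in\mathcal V_j}f_v^2\le1.\tag{5}$$

**Lemma 5.**

*(a) We have $\iint\Sigma\ge1-5\epsilon$, and $\Sigma$ has Lipschitz constant $O(\epsilon^{-3}T_r)$.*

*(b) The numbers $\mu_j=2^{1-j}|\mathcal V_j|\ell_j\tau_j$ satisfy $\sum_j\mu_j\le1+O(\epsilon)$.*

*(c) For $v\in\mathcal V_j$,*
$$w_vg_v(\theta)=\sum_{\nu\in\mathcal N_j}c_{v,\nu}e(\nu\theta)+\mathrm{negl},\qquad|c_{v,\nu}|\le(1+\epsilon)\Big(\frac{\ell_j}{2P_j}\Big)^{1/2}.$$

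*Proof.* (c) Write the cosine in $g_v$ as the mean of two conjugate exponentials, and put $\lambda=P_j|I_v|/2\ge\epsilon^{-8}$. The contribution of the first exponential to the $\nu$th Fourier coefficient of $g_v$ has modulus
$$\tfrac12|I_v|\,\big|I_\lambda\big(|I_v|(\nu-\Lambda_j+P_j/2)\big)\big|.$$
Apply Lemma 3 and use $w_v^2|I_v|=\ell_j$.

(b) The phase in $g_v$ has monotone derivative at least $\Lambda_j/2$. Write $\cos^2y=(1+\cos2y)/2$ and integrate by parts over the interval where the window equals $1$. This gives $\int_0^1g_v^2\ge(\frac12-O(\epsilon))|I_v|$, so
$$\iint f_v^2\ge\big(\tfrac12-O(\epsilon)\big)\ell_j\tau_j.\tag{6}$$
Also $\iint f_0^2\ge\frac12-3\epsilon$. Integrating (5) gives (b).

(a) At depth $j$ we have $|\nabla f_v|=O(\epsilon^{-3}T_j)$, and the same holds for $f_0$ with $j=0$. A walk meets at most one node of each depth, so the Lipschitz bound follows.

Likewise, on a cell used in splitting at depth $j$, the function $x$ oscillates by $O(\epsilon^{-14}T_{j-1}/T_j)\le\epsilon$. Hence $1-|x|\le2\epsilon$ on discarded cells. On a node with $w=w_v$ we have $w\le1-|x_v|\le4w$.

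Let $\Psi(x)=\sqrt{1-x^2}$, so that $\Psi(x_v)\le\sqrt{8w}$. Between $x_v-|f_v|$ and $x_v+|f_v|$ we have $\Psi\le\sqrt{10w}$, and so $\Psi''=-\Psi^{-3}\le-(10w)^{-3/2}$. Therefore
$$\tfrac12\big(\Psi(x_v+f_v)+\Psi(x_v-f_v)\big)\le\Psi(x_v)-\tfrac12f_v^2(10w)^{-3/2}.$$
By (6), the mean of $f_v^2$ on $I_v\times B_v$ is at least $w^2/3$. So the subtracted term has mean at least $\sqrt{8w}/600$.

Now run the walk with uniform $(\theta,t)$ and independent uniform signs. Given that it reaches $v$, the point is uniform on $I_v\times B_v$ and $\eta_v$ is an independent uniform sign. Let $Y_j$ be $\Psi$ of the value after step $j$, with $Y_j=0$ if the walk makes fewer than $j$ steps. We have shown that $\mathbb EY_j\le(1-\frac1{600})\mathbb EY_{j-1}$. Hence $\mathbb EY_r\le e^{-L}\le\epsilon$.

If the walk makes $r$ steps, then $1-h^2\le Y_r$. Otherwise it ends in a discarded cell, and $1-h^2\le4\epsilon$. Thus $\mathbb E(1-h^2)\le5\epsilon$. ∎

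## 4. Separating and equalising the terms

For a function $s$ on $[n]\times H$, where $H$ is a finite abelian group, let $\hat s(\xi,\gamma)$ be the $\gamma$th Fourier coefficient of $g\mapsto\sum_ks(k,g)e(-k\xi)$. We use the same notation on $[n]^2\times H$.

**Proposition 6.** *There exist*

- *a space $U=\mathbb F_2^D$ with $D\asymp L^3$, and a subset $\Gamma\subset U$ of density at least $\frac12-O(\epsilon)$;*
- *a set $\mathcal B$ with $1\le|\mathcal B|\le2^D$;*
- *half-open unit intervals $J_\gamma$, indexed by $\gamma\in H:=U\times\mathbb Z_P$, of which at most $\exp(O(L^2))$ are distinct, with $J_\gamma=[-\frac12,\frac12)$ for $\gamma\in\Gamma\times\mathbb Z_P$,*

*with the following property. For all integers $Q\ge P$ and $Q^2\le n\le\exp(L^7)$, there are functions $s_b:[n]\times H\to[-1,1]$, for $b\in\mathcal B$, each of mean square $1-O(\epsilon)$, such that*
$$\sum_b|\hat s_b(\xi,\gamma)|\le(1+\tilde O(\epsilon))\Big(\frac{nQ|\mathcal B|}{|H|}\Big)^{1/2}\mathbf 1[Q\xi'\in J_\gamma+Q\mathbb Z]+\mathrm{negl}\tag{7}$$
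*whenever $|\xi-\xi'|\le1/n$.*

*Proof.* **Step 1: the group.** Put $\kappa=4^r$ and $K_j=\mathbb F_2^{2r}$. Let $M_j$ be the $\mathbb F_2$-space of cardinality
$$|M_j|=\frac{(4\kappa)^{j-1}}{\ell_j\tau_j}=(4\kappa)^{j-1}(\epsilon^4T_j)^2.\tag{8}$$
Its dimension is even and at least $2r$. Write $M_j=\mathbb F_2^{j-1}\times M_j'$, and put $U=\prod_{j=1}^r(K_j\times M_j)$. Then $D\asymp L^3$.

We partition $K_j=K_j^+\sqcup K_j^-$, where $K_j^+$ has density $\alpha_j$ chosen recursively. Put $\Pi_j=\prod_{i\le j}(1-\alpha_i)^{-1}$, and let $\alpha_j$ be the least multiple of $1/\kappa$ that is at least $\mu_j/(\Pi_{j-1}+\mu_j)$. This last ratio is at most $2/3$, so
$$\alpha_j\Pi_j\ge\mu_j,\qquad\Pi_j\le\frac{\Pi_{j-1}+\mu_j}{1-3/\kappa}.$$
By Lemma 5(b), $\Pi_r\le2+O(\epsilon)$. Set $\mathcal B=\prod_jK_j^-$ and $\Gamma=\mathcal B\times\prod_jM_j$. Then
$$|\mathcal B|=\kappa^r/\Pi_r\ge\big(\tfrac12-O(\epsilon)\big)\kappa^r,\tag{9}$$
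which gives the stated density of $\Gamma$.

For each $j$ fix an injection
$$\iota_j:\mathcal V_j\times K_1^-\times\dots\times K_j^-\longrightarrow K_j^+\times M_j'.$$
One exists because the two sides have cardinalities $|\mathcal V_j|\kappa^j/\Pi_j$ and $\alpha_j\kappa(2\kappa)^{j-1}/(\ell_j\tau_j)$, and $\mu_j\le\alpha_j\Pi_j$.

**Step 2: the functions.** Write $\mathbb Z_P=\prod_jZ_j$ with $Z_j\cong\mathbb Z_{P_j}$. Let $\mathbf e_i$ denote the $i$th unit vector. For $a\in\mathbb F_2^r$, let $a_{>i}$ and $a_{\ge i}$ be obtained by keeping the indicated coordinates and setting the others to zero. Using Lemma 4, define on $H$
$$\Phi_a=\prod_{i=1}^r\phi^{K_i}_{a_{>i}}\;\phi^{M_i}_{a_{\ge i}+\mathbf e_i}\;\phi^{Z_i}_{a_{\ge i}+\mathbf e_i}.$$
The map $a\mapsto\Phi_0\Phi_a$ is a homomorphism. Call a factor of $H$ *exposed* by $a$ if its subscript in this product is zero.

- If $a=0$, the exposed factors are exactly $K_1,\dots,K_r$.
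- If the last nonzero coordinate of $a$ is the $j$th, they are exactly $K_j,\dots,K_r$, $M_j$ and $Z_j$.

For $\omega\in U$ let $\chi_\omega(y)=(-1)^{\omega\cdot y}$. Regard $b\in\mathcal B$ as an element of $U$ with zero $M$-components. For $v\in\mathcal V_j$ write $\iota_j(v,b_1,\dots,b_j)=(\iota',\iota'')$. Let $\Delta(v,b)\in U$ have components
$$\iota'+b_j\ \text{ in }K_j,\qquad(0,\iota'')\ \text{ in }M_j,\qquad(\mathbf e_j,0)\ \text{ in }M_i\text{ for each }i>j,$$
and zero elsewhere. Put $\eta^b_v=\Phi_0\Phi_{\mathbf e_j}\chi_{\Delta(v,b)}$. For $g=(y,z)\in U\times\mathbb Z_P$, define
$$s_b(k,g)=\Phi_0(g)\chi_b(y)\,h\big(\theta,t;\eta^b(g)\big),\qquad\theta=\frac{k^2}{4nQ}+\frac zP,\quad t=\frac kn.$$
Then $|s_b|\le1$. Expanding (4) gives
$$s_b=f_0\Phi_0\chi_b+\sum_j\sum_{v\in\mathcal V_j}\sum_a\pm2^{1-j}f_v\,\Phi_a\,\chi_{b+\sum_{i\le j}a_i\Delta(v_i,b)},\tag{10}$$
where $a$ runs over the vectors $(a_1,\dots,a_{j-1},1,0,\dots,0)$.

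**Step 3: disjointness and mean square.** Fix $k$ and $z$, and consider the frequencies $\omega\in U$ of a term of (10), as a function of $y$. Their components in the exposed factors are determined.

- For the first term, $\omega_{K_i}=b_i\in K_i^-$ for all $i$.
- For the term $(v,a)$ of depth $j$, we have $\omega_{K_i}=b_i\in K_i^-$ for $i>j$, and
$$\omega_{K_j}=\iota'\in K_j^+,\qquad\omega_{M_j}=((a_1,\dots,a_{j-1}),\iota'').$$

If $\omega\in\Gamma$, it can therefore occur only in a first term, and it determines $b$. Otherwise $j$ is the largest index with $\omega_{K_j}\in K_j^+$, and then $\omega$ determines $a$, $v$ and $b$ because $\iota_j$ is injective. So all terms, for all $b$, have disjoint frequency sets in $U$.

In particular the terms of (10) are orthogonal in $y$, so $\mathbb E_ys_b^2=\Sigma(\theta,t)$. Averaging over $z$ and $k$ samples $\Sigma$ on grids of spacing $1/P$ and $1/n$. Since $n\ge P\ge\epsilon^{-100}T_r$, Lemma 5(a) shows that $s_b$ has mean square $1-O(\epsilon)$.

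**Step 4: the sum over $k$.** Let $B=[t_0,t_0+\tau)$. Suppose either that $B=B_v$ with $v\in\mathcal V_j$ and $\nu\in\mathcal N_j$, or that $B=[0,1)$ and $\nu=\pm1$. In both cases $1\le|\nu|\tau\le2$. We claim that
$$\Big|\sum_kW\Big(\frac{k/n-t_0}\tau\Big)e\Big(\frac{\nu k^2}{4nQ}-k\xi\Big)\Big|\le(1+\epsilon)\Big(\frac{2nQ}{|\nu|}\Big)^{1/2}\mathbf 1\big[Q\xi'\in\tfrac\nu2B^\circ+Q\mathbb Z\big]+\mathrm{negl},\tag{11}$$
where $B^\circ$ is the interior of $B$.

By conjugation we may assume $\nu>0$. Poisson summation bounds the left side by
$$n\tau\sum_{l\in\mathbb Z}\Big|I_\lambda\Big(n\tau\Big(\xi+l-\frac{\nu t_0}{2Q}\Big)\Big)\Big|,\qquad\lambda=\frac{\nu n\tau^2}{2Q}\ge\frac{P\tau}2\ge\epsilon^{-8}.$$
By Lemma 3(b), we may drop all $l$ except those with $Q(\xi+l)\in\frac\nu2(t_0+\tau[\epsilon,1-\epsilon])$. There is at most one such $l$, and Lemma 3(a) bounds its term. For that $l$ we have $Q(\xi'+l)\in\frac\nu2B^\circ$, because $Q|\xi-\xi'|\le1/Q<\epsilon/2$. This proves (11).

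**Step 5: proof of (7).** Fix $\gamma\in H$. By Step 3, at most one $b$ and one term of (10) contribute to the left side of (7).

Suppose this is a term $(v,a)$ of depth $j$. Expand $w_vg_v$ by Lemma 5(c). The dependence of the $\nu$th summand on $g$ is through $\Phi_a\,e(\nu z/P)$ times a character of $U$. Since $Z_j$ is exposed, $\gamma$ determines $\nu$ modulo $P_j$. So at most one $\nu\in\mathcal N_j$ contributes.

If there is such a $\nu$, let $J_\gamma$ be the half-open unit interval with the same left endpoint as $\frac\nu2B_v$. By (3), it contains $\frac\nu2B_v^\circ$. Apply Lemma 4 to the factors that are not exposed, and use (11) and (3). Apart from a factor $1+\tilde O(\epsilon)$ and a negligible error, the contribution is at most the indicator in (7) times
$$2^{1-j}\Big(\frac{\ell_j}{2P_j}\Big)^{1/2}\Big(\frac{\kappa^{r-j+1}|M_j|P_j}{|H|}\Big)^{1/2}(nQ\tau_j)^{1/2}=\Big(\frac{nQ\kappa^r}{2|H|}\Big)^{1/2}.$$
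The equality is (8).

For every other $\gamma$, put $J_\gamma=[-\frac12,\frac12)$. It remains to treat the first term of (10). Write its cosine as $\frac12(e(\theta)+e(-\theta))$. In (11), these two exponentials occupy the disjoint intervals $(0,\frac12)$ and $(-\frac12,0)$. So the corresponding bound is
$$\tfrac12\big(\kappa^r/|H|\big)^{1/2}(2nQ)^{1/2},$$
which is the same number. Now (7) follows from (9).

The intervals $J_\gamma$ do not depend on $n$ or $Q$. At most $1+\sum_jP_j/\tau_j=\exp(O(L^2))$ of them are distinct. ∎

## 5. Passing to a group with two generators

We now use the quadratic character to replace $H\times H$ by $\mathbb Z_Q^2$.

**Proposition 7.** *There exist an integer $Q$ with $P\le Q\le\exp(O(L^4))$, a set $\mathcal C$ with $\log|\mathcal C|\asymp L^4$, and half-open unit squares $E_\gamma$, for $\gamma\in\mathbb Z_Q^2$, with the following properties.*

*(a) The number $R$ of distinct squares is at most $\exp(O(L^2))$.*

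*(b) For any $\gamma,\gamma'$, and uniformly random $\zeta\in\mathbb Z_Q^2$, we have $\Pr(E_{\gamma+\zeta}=E_{\gamma'+\zeta})\ge1/20$.*

*(c) For $Q^2\le n\le\exp(L^7)$, there are functions $S_c:[n]^2\times\mathbb Z_Q^2\to[-1,1]$, for $c\in\mathcal C$, each of mean square $1-\tilde O(\epsilon)$, such that*
$$\sum_c|\hat S_c(\xi,\gamma)|\le(1+\tilde O(\epsilon))\,n|\mathcal C|^{1/2}\,\mathbf 1[Q\xi'\in E_\gamma+Q\mathbb Z^2]+\mathrm{negl}$$
*whenever $\|\xi-\xi'\|_\infty\le1/n$.*

*Proof.* Choose distinct primes $q_1,\dots,q_{2D}\in[\epsilon^{-1},\epsilon^{-2}]$ not dividing $P$. This is possible because $D$ and $\log P$ are $O(L^3)$. Put
$$Q=P\prod_iq_i,\qquad\mathcal C=\mathcal B^2\times\prod_i\{1,\dots,(q_i-1)/2\}.$$
By the Chinese remainder theorem, $\mathbb Z_Q^2\cong\mathbb Z_P^2\times\prod_i\mathbb F_{q_i}^2$. Write its elements as $g=(z_1,z_2,(x_i,y_i)_i)$, and decompose its dual in the same way.

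Consider the component $\gamma_i\in\mathbb F_{q_i}^2$ of a frequency $\gamma$. If both its coordinates are nonzero, it is a multiple of $(1,(-1)^{\omega_i}u_i)$ for a unique bit $\omega_i$ and a unique $u_i\in\{1,\dots,(q_i-1)/2\}$. Otherwise put $\omega_i=0$. This defines $\omega(\gamma)\in\mathbb F_2^{2D}=U\times U$. Together with the $\mathbb Z_P^2$-component of $\gamma$, it gives a pair $(\gamma^{(1)},\gamma^{(2)})\in H\times H$. Set $E_\gamma=J_{\gamma^{(1)}}\times J_{\gamma^{(2)}}$. Then (a) holds.

(b) Consider the $i$th bits of $\omega(\gamma+\zeta)$ and $\omega(\gamma'+\zeta)$. These pairs of bits are independent for different $i$.

If $\gamma_i=\gamma'_i$, the two bits are equal, and uniform up to an error $O(1/q_i)$. If $\gamma_i\ne\gamma_i'$, take two distinct lines through the origin, neither containing $\gamma_i-\gamma_i'$. Exactly one $\zeta_i$ puts $\gamma_i+\zeta_i$ on the first line and $\gamma_i'+\zeta_i$ on the second, and both points are then nonzero. So the pair of bits is uniform on $\mathbb F_2^2$ up to an error $O(1/q_i)$.

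Thus, up to total variation $\tilde O(\epsilon)$, the two vectors are uniform, agree on a fixed set of coordinates, and are independent elsewhere. Condition on the common coordinates and apply Cauchy–Schwarz. Both vectors lie in $\Gamma\times\Gamma$ with probability at least
$$(|\Gamma|/|U|)^4-\tilde O(\epsilon)\ge1/20.$$
In that event both squares equal $[-\frac12,\frac12)^2$.

(c) Let $c=(b,b',(u_i)_i)$. Expand in the variable $y=(y',y'')\in U\times U$:
$$s_b(k_1,(y',z_1))\,s_{b'}(k_2,(y'',z_2))=\sum_{\omega\in\mathbb F_2^{2D}}G_\omega(k,z)(-1)^{\omega\cdot y}.\tag{12}$$
Using Legendre symbols, define
$$S_c(k,g)=\sum_\omega G_\omega(k,z)\prod_{i=1}^{2D}\left(\frac{x_i+(-1)^{\omega_i}u_iy_i}{q_i}\right).$$
This expression is affine in each of the $4D$ symbols that occur. If these are given arbitrary values $\pm1$, it equals a value of (12) up to sign. Hence $|S_c|\le1$, also when some symbols vanish.

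By the quadratic Gauss sum, the function $\big(\frac{x+uy}q\big)$ on $\mathbb F_q^2$ has Fourier coefficients of modulus $q^{-1/2}$ at the nonzero multiples of $(1,u)$, and zero elsewhere. So the terms of $S_c$ are orthogonal. Its mean square is $\prod_i(1-1/q_i)$ times that of (12), which gives $1-\tilde O(\epsilon)$.

A frequency $\gamma$ that occurs determines both $\omega$ and $(u_i)_i$. So (7) bounds $\sum_c|\hat S_c(\xi,\gamma)|$, up to a negligible error, by the required indicator times
$$(1+\tilde O(\epsilon))\frac{nQ|\mathcal B|}{2^DP}\prod_iq_i^{-1/2}=(1+\tilde O(\epsilon))\,n|\mathcal B|\prod_i(q_i/2)^{1/2}=(1+\tilde O(\epsilon))\,n|\mathcal C|^{1/2}.\qquad∎$$

## 6. The cyclic product

Fix an even integer $p\ge4$. Let $m$ be the least integer $m\ge L^2$ with $R^{p+2}(19/20)^{m-1}\le\epsilon$. Then $m\asymp L^2$. Put $Z=|\mathcal C|^m$, so that $\log Z\asymp L^6$.

**Proposition 8.** *For $Q^2\le n\le\exp(L^7)$, there are $Z$ sequences $X_{\mathbf c}:[n^{2m}]\to[-1,1]$, each of mean square $1-\tilde O(\epsilon)$, with*
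$$\Big\|\sum_{\mathbf c}|\hat X_{\mathbf c}|\Big\|_{L^p(\mathbb T)}\le(1+\tilde O(\epsilon))(Zn^{2m})^{1/2}.$$

*Proof.* Write an element of $[n^{2m}]$ in base $n$, and group its digits into pairs $k_1,\dots,k_m\in[n]^2$. Take indices modulo $m$. For $\mathbf c\in\mathcal C^m$ put
$$X_{\mathbf c}=\prod_{i=1}^mS_{c_i}(k_i,\,k_{i+1}\bmod Q).$$

**Mean square.** We have $1-X_{\mathbf c}^2\le\sum_i(1-S_{c_i}^2)$. For a uniformly random position, $k_{i+1}\bmod Q$ is independent of $k_i$. Its density with respect to the uniform distribution is at most $(1+Q/n)^2\le2$. So each summand has mean $\tilde O(\epsilon)$.

**Independent frequencies.** For $\xi\in[0,1)$, group the fractional parts of $\xi,n\xi,\dots,n^{2m-1}\xi$ into pairs $\xi_1,\dots,\xi_m$. Expanding each factor of $X_{\mathbf c}$ in its second variable gives
$$\hat X_{\mathbf c}(\xi)=\sum_{\gamma_1,\dots,\gamma_m\in\mathbb Z_Q^2}\ \prod_i\hat S_{c_i}\big(\xi_i-\gamma_{i-1}/Q,\ \gamma_i\big).\tag{13}$$
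Take $\xi$ uniformly at random. The leading base-$n$ digits of these $2m$ fractional parts are the first $2m$ digits of $\xi$, so they are independent and uniform. In each fractional part, keep the leading digit and replace the rest by an independent uniform element of $[0,1/n)$. This gives independent uniform points $\xi_1',\dots,\xi_m'\in\mathbb T^2$ with $\|\xi_i-\xi_i'\|_\infty\le1/n$.

**Random maps.** For $\gamma\in\mathbb Z_Q^2$, let $\Theta_i(\gamma)$ be the unique element of $\mathbb Z_Q^2$ with
$$Q\xi_i'-\Theta_i(\gamma)\in E_\gamma+Q\mathbb Z^2.$$
It exists and is unique because $E_\gamma$ is a half-open unit square. The maps $\Theta_1,\dots,\Theta_m$ are independent.

Apply Proposition 7(c) to (13). The number of terms and all the factors are moderate, so
$$\sum_{\mathbf c}|\hat X_{\mathbf c}(\xi)|\le(1+\tilde O(\epsilon))(Zn^{2m})^{1/2}\,\mathcal F+\mathrm{negl}.\tag{14}$$
Here $\mathcal F$ counts the tuples with $\gamma_{i-1}=\Theta_i(\gamma_i)$ for all $i$. Equivalently, $\mathcal F$ is the number of fixed points of $\Theta=\Theta_1\circ\dots\circ\Theta_m$.

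**Coalescence.** The value $\Theta_i(\gamma)$ depends on $\gamma$ only through $E_\gamma$. So $\Theta$ takes at most $R$ values, and $\mathcal F\le R$.

Adding $\zeta/Q$ to $\xi_i'$ preserves its distribution and adds $\zeta$ to every value of $\Theta_i$. By Proposition 7(b), any two given points therefore have $\Theta_i$-images with the same square with probability at least $1/20$. When this happens, the next map merges them.

Hence two given points have different $\Theta$-images with probability at most $(19/20)^{m-1}$. Take one starting point for each square. A union bound shows that $\Theta$ is constant except with probability at most $R^2(19/20)^{m-1}$. A constant map has exactly one fixed point, so
$$\mathbb E\mathcal F^p\le1+R^{p+2}(19/20)^{m-1}\le1+\epsilon.$$
Taking $L^p$ norms in (14) completes the proof. ∎

## 7. Proofs of the theorems

**Proposition 9.** *There are $\beta,c>0$, depending only on $p$, with the following property. Let $N$ be sufficiently large, and let $J$ be a box of any dimension with $M$ cells, where $1\le M\le N^\beta$. Then there is a binary array $A$ on $[N]\times J$ with*
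$$\|\hat A\|_p\le\Big(1+\exp\big(-c(\log N)^{1/6}\big)\Big)\sqrt{NM}.$$

*Proof.* Take $L=\lfloor c_1(\log N)^{1/6}\rfloor$. Since $\log(ZQ^{4m})=O(L^6)$, we can fix $c_1>0$ so small that $ZQ^{4m}\le N$. Since $\log Z\gg L^6$, there is a constant $\beta\in(0,1)$ with $Z\ge N^{2\beta}$.

Let $n$ be the largest integer with $\lceil Z/M\rceil n^{2m}\le N$. Then $Q^2\le n\le N\le\exp(L^7)$, and
$$Zn^{2m}\le NM\le Zn^{2m}(1+M/Z)(1+1/n)^{2m}=(1+\tilde O(\epsilon))Zn^{2m}.$$

Place the $Z$ sequences of Proposition 8 without overlap along the $M$ rows of $[N]\times J$, at most $\lceil Z/M\rceil$ to a row. Fill the remaining cells with zeros. The resulting array $X$ takes values in $[-1,1]$. At every frequency, $|\hat X|$ is at most $\sum_{\mathbf c}|\hat X_{\mathbf c}|$ evaluated at the first coordinate. Hence
$$\|\hat X\|_p\le(1+\tilde O(\epsilon))\sqrt{NM},\qquad\sigma^2:=\sum_k\big(1-X(k)^2\big)=\tilde O(\epsilon)NM.$$

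Choose independent signs $A(k)$ with $\mathbb EA(k)=X(k)$, and put $Y=A-X$. Then $\mathbb EY(k)=0$, and $\sum_k\mathbb E|Y(k)|^i\le2^{i-2}\sigma^2$ for $i\ge2$. In the expansion of $\mathbb E|\hat Y(\xi)|^p$, a term vanishes unless every index in it occurs at least twice. Grouping the other terms by their pattern of equal indices gives
$$\mathbb E|\hat Y(\xi)|^p=O\big(\max(1,\sigma^p)\big)$$
uniformly in $\xi$. So some choice of signs has $\|\hat Y\|_p\le\epsilon^{1/3}\sqrt{NM}$. For that choice, $\|\hat A\|_p\le(1+\epsilon^{1/4})\sqrt{NM}$. Since $\epsilon=2^{-L}$, this is the required bound. ∎

**Proof of Theorem 2.** Let $n_1$ be a longest side, so that $n_1\ge V^{1/d}$. Call a side *short* if its length is at most $n_1^{\beta/d}$. The short sides span a box $J$ with at most $n_1^\beta$ cells. Apply Proposition 9 to $[n_1]\times J$.

Every remaining side satisfies $\log n_i\ge(\beta/d^2)\log V$. Apply Proposition 9 to each of them with $M=1$. Now take the product of these at most $d$ arrays. The norms $\|\hat A\|_p$ multiply, so the theorem follows after decreasing $c$. ∎

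**Proof of Theorem 1.** For large $V$, use Theorem 2 with $p=4$ together with (1).

For any $V\ge2$, a uniformly random binary array has $\mathbb E\sum_{u\ne0}C_A(u)^2=V(V-1)$. So some array has $F(A)\ge V/(V-1)>1$. Decreasing $c_d$ therefore covers the finitely many remaining values of $V$. ∎
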